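\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\snk}{\Sigma_{n,k}}
\newcommand{\osnk}{\overline{\Sigma}_{n,k}}
\newcommand{\HH}{\widetilde H}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\step}[1]{\medskip\noindent{\sf #1}}

\begin{document}
\title{Complexes of not $i$-Connected Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babson, Bj\"orner, Linusson, Shareshian and Welker proved that the complex of not $2$-connected graphs on $n$ vertices is a wedge of spheres up to homotopy. We extend this in two directions. First, for every $i$ the complex of not $i$-connected $(i+1)$-uniform hypergraphs on $n$ vertices is homotopy equivalent to a wedge of $(n-i-2)$-spheres. This was known for $i\le 2$. Second, we determine the homotopy type of the complex of not $2$-connected $k$-uniform hypergraphs for all $n$ and $k$. We show that the associated lattice of block-closed graphs is shellable and that, for $k\ge3$, the complex is a wedge of spheres of dimensions $n-4-t(k-3)$, where $1\le t\le (n-1)/(k-1)$. This proves two conjectures of the same authors. We also find the number of spheres of each dimension and the $S_n$-character of each homology group.
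\end{abstract}

\maketitle

\section{Introduction}

The $k$-uniform hypergraphs on $n$ labelled vertices that fail to be $i$-connected are the faces of a simplicial complex $\Delta^i_{n,k}$. This paper is about the homotopy type of these complexes when $k>i$.

The subject comes from Vassiliev's work on spaces of knots \cite{Va}. In answer to a question of his, Babson, Bj\"orner, Linusson, Shareshian and Welker \cite{BBLSW} proved that $\Delta^2_{n,2}$ is homotopy equivalent to a wedge of $(n-2)!$ spheres of dimension $2n-5$. The homology was found independently by Turchin \cite{Tu}. The paper \cite{BBLSW} also began the study of $\Delta^2_{n,k}$, which plays the same role for curves without $k$-fold points. It replaced this complex by a lattice $\snk$ of block-closed graphs, found a generating function for its Euler characteristic, and obtained its homotopy type for $k\geq4$ and $n\le 2k-1$.

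Since then, Shareshian has found a basis for the homology of $\Delta^2_{n,2}$ \cite{Sh01}. By studying links in that complex he also showed that $\Delta^2_{n,3}$ is a wedge of $(n-4)$-spheres \cite{Sh99}. Jonsson \cite{Jo03} proved that $\Delta^3_{n,2}$ is a wedge of $(n-3)(n-2)!/2$ spheres of dimension $2n-4$. See \cite{Jo08} for a survey. As far as we know, the homotopy type of $\Delta^2_{n,k}$ has remained open for $k\ge4$ and $n\ge 2k$, and there has been no general result with $i\ge 3$ and $k\ge 3$.

In Section \ref{diag} we prove that, for every $i$, the complex $\Delta^i_{n,i+1}$ is homotopy equivalent to a wedge of $(n-i-2)$-spheres. The case $i=1$ is the classical theorem on the partition lattice, and the case $i=2$ is Shareshian's theorem. For graphs no such statement is possible, since $\Delta^5_{7,2}$ has torsion in its homology \cite{BBLSW}. Our proof needs no structure theory of $i$-connected graphs. We force edges at one vertex, one at a time, and show that each step splits into two smaller problems of the same kind. Filtering by the edges at one vertex goes back to \cite{BBLSW}, and examining the graphs whose connectivity changes when a fixed edge is added is the starting point of the Morse matchings in \cite{Sh01,Jo03}. The new ingredient is a class of forced graphs that is closed under the splitting and for which crossing separations can be excluded.

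In Section \ref{shell} we show that $\snk$ is shellable for all $n$ and $k$, and in Section \ref{homology} we derive the homotopy type of $\Delta^2_{n,k}$ and the action of $S_n$ on its homology. This proves Conjectures 9.6 and 9.7 of \cite{BBLSW}, and it answers Question 9.4 and the case $i=2$ of Question 9.8 there. (We use the numbering of the arXiv version.) The corresponding results for $i=1$ are due to Bj\"orner \& Welker \cite{BWe}, Bj\"orner \& Wachs \cite{BWa} and Sundaram \& Wachs \cite{SW}. The connected members of $\Sigma_{n,2}$ form the dual of the hypertree poset. That poset was shown to be Cohen--Macaulay by Brady, McCammond, Meier \& Miller \cite{BMMM} using a recursive atom ordering, and its homology representation was found by Oger \cite{Og} using species. We use the same two tools.

We do not settle the cases with $i\ge 3$ and $k\neq i+1$. They are discussed in Section \ref{final}.

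\section{Preliminaries}

Graphs are finite and simple, and unions of graphs are taken edgewise. For a graph $G$ on $V$ and $A\subseteq V$, we write $G_A$ for the induced subgraph, $K_A$ for the complete graph on $A$, and $N_G(v)$ for the set of neighbors of $v$. We abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A+v$ and $A-v$. A \emph{$k$-graph} on $V$ is a set $E\subseteq\binom Vk$ of \emph{hyperedges}. Its underlying graph is $\langle E\rangle=\bigcup_{A\in E}K_A$, with vertex set $V$.

A \emph{separation} of $G$ is a pair $(S,T)$ with $S\cup T=V$ such that the \emph{interiors} $S^\circ=S\setminus T$ and $T^\circ=T\setminus S$ are nonempty and no edge joins them. Its \emph{order} is $|S\cap T|$. Every clique of $G$ lies in $S$ or in $T$. We call $G$ \emph{$i$-inseparable} if it has no separation of order less than $i$. When $|V|>i$ this says that $G$ is $i$-connected. In an $i$-inseparable graph the following holds for all $C,X\subseteq V$:
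\begin{equation}\label{cut}
\begin{gathered}
\text{if $C\ne\emptyset$, all neighbors of $C$ lie in $C\cup X$,}\\
\text{and $C\cup X\ne V$, then $|X|\ge i$.}
\end{gathered}
\end{equation}

\begin{definition}
$\Delta^i_{n,k}$ is the simplicial complex of all $k$-graphs $E$ on $[n]$ such that $\langle E\rangle$ has a separation of order less than $i$.
\end{definition}

A \emph{block} of a graph is the vertex set of a maximal $2$-connected subgraph or of a bridge. Isolated vertices do not count as blocks.

\begin{definition}
$\Sigma_k(B)$ is the lattice of graphs on $B$ in which every block is a clique with at least $k$ vertices, ordered by inclusion. We put $\snk=\Sigma_k([n])$.
\end{definition}

We need the following facts from \cite[Section 5]{BBLSW}.

\begin{proposition}\label{known}
Let $n\ge k\ge2$.
\begin{itemize}
\item[(i)] Completing every block of $\langle E\rangle$ to a clique induces a homotopy equivalence from $\Delta^2_{n,k}$ to $\Delta(\osnk)$. It commutes with the action of $S_n$.
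\item[(ii)] For $G\in\snk$ we have $[\hat0,G]\cong\prod_B\Sigma_k(B)$, where $B$ runs over the blocks of $G$.
\item[(iii)] If $|B|=k$ then $\Sigma_k(B)=\{\hat0,\hat1\}$. If $|B|>k$, the coatoms of $\Sigma_k(B)$ are the graphs $K_S\cup K_T$ with $S\cup T=B$, $|S\cap T|=1$ and $|S|,|T|\ge k$, together with the graphs $K_{B-u}$ when $k\ge3$.
\item[(iv)] For $k\ge3$ the covering steps in $\snk$ are: {\rm (I)} creating a block on $k$ vertices from $k$ different components, {\rm (II)} merging two blocks that meet, and {\rm (III)} enlarging a block by a vertex of another component. A maximal chain with $t$ steps of type {\rm (I)} has length $n-2-t(k-3)$.
\end{itemize}
\end{proposition}

Our topological conventions and the general results that we quote are collected in Section \ref{tools}.

\section{The homotopy type of $\Delta^i_{n,i+1}$}\label{diag}

\begin{theorem}\label{main}
Let $i\ge1$ and $n\ge i+1$. Then $\Delta^i_{n,i+1}$ is homotopy equivalent to a wedge of spheres of dimension $n-i-2$. The number of spheres is at least $(n-i)!$.
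\end{theorem}

\begin{remark}
For no $k>i+1$ is the homology always concentrated in one dimension. Take $n=2k-i+1$. The $k$-graphs with an isolated vertex form a subcomplex of $\Delta^i_{n,k}$, which by Proposition \ref{nerve} is a nontrivial wedge of spheres of dimension $k-i\ge2$. The remaining faces are the pairs $\{S,T\}$ with $S\cup T=[n]$, and each of them adds a circle.
\end{remark}

We prove a stronger statement, in which some edges are present from the start. Write $\sigma_V$ for the simplex of all $(i+1)$-graphs on $V$.

\begin{definition}
Let $H$ be a graph on $V$ and let $r\in V$.
\begin{itemize}
\item[(1)] $\Gamma^i(H)$ is the complex of all $E\in\sigma_V$ such that $H\cup\langle E\rangle$ has a separation of order less than $i$.
\item[(2)] A separation is \emph{$r$-proper} if neither of its interiors equals $\{r\}$. The complex $\Gamma^i_r(H)$ is defined like $\Gamma^i(H)$, but with $r$-proper separations only.
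\item[(3)] An edge of $H$ is \emph{strong} if it lies in a clique of $H$ with at least $i$ vertices.
\item[(4)] $H$ is \emph{tame} if it has a clique $W$ such that every edge is strong or lies in $W$. It is \emph{$r$-tame} if it has a clique $W\ni r$ such that every edge is strong, lies in $W$, or contains $r$.
\end{itemize}
\end{definition}

Note that $\Gamma^i_r(H)=\Gamma^i(H)$ if $r$ has degree at least $i$ in $H$. Note also that a pair $(S,T)$ with $|S\cap T|<i$ is a separation of $H\cup\langle E\rangle$ if and only if it is a separation of $H$ and $E\in\sigma_S*\sigma_T$. Call a complex \emph{$d$-spherical} if it is void or homotopy equivalent to a wedge of zero or more $d$-spheres. The key technical result is the following.

\begin{proposition}\label{forced}
Let $H$ be a graph on $V$, where $|V|=n\ge i+1$.
\begin{itemize}
\item[(a)] If $H$ is tame, then $\Gamma^i(H)$ is $(n-i-2)$-spherical.
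\item[(b)] If $H$ is $r$-tame, then $\Gamma^i_r(H)$ is $(n-i-2)$-spherical.
\end{itemize}
\end{proposition}

The proof rests on three lemmas. The first two remove the vertex $r$.

\begin{lemma}\label{universal}
Suppose that $r$ is adjacent in $H$ to all other vertices. If $i=1$, then $\Gamma^i(H)$ is void. If $i\ge2$, then $\Gamma^i(H)\simeq\Gamma^{i-1}(H-r)$.
\end{lemma}

\begin{proof}
Every separation of $H$ has $r$ on both sides. Deleting $r$ is therefore a bijection onto the separations of $H-r$, and it lowers the order by one. Given a family of separations of $H$, some $(i+1)$-subset of $V$ lies within one side of each if and only if some $i$-subset of $V-r$ does. So the two complexes are unions of simplices with the same nerve, and Proposition \ref{nerve} applies.
\end{proof}

\begin{lemma}\label{delete}
Suppose that $n\ge i+2$ and that $N_H(r)$ is a clique with at most $i-1$ vertices. Then
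\[
\Gamma^i(H)=\Gamma^i_r(H)\cup\sigma_{V-r},\qquad \Gamma^i_r(H)\cap\sigma_{V-r}=\Gamma^i(H-r).
\]
\end{lemma}

\begin{proof}
Let $G=H\cup\langle E\rangle$. There is a separation of $G$ of order less than $i$ with an interior equal to $\{r\}$ if and only if $r$ has degree less than $i$ in $G$. This happens exactly when $E\in\sigma_{V-r}$, which gives the first formula.

Now let $E\in\sigma_{V-r}$. Deleting $r$ from an $r$-proper separation of $G$ gives a separation of $G-r$ of no larger order. Conversely, a separation of $G-r$ has the clique $N_H(r)$ on one side. Adding $r$ to that side gives an $r$-proper separation of $G$ of the same order.
\end{proof}

The third lemma describes the effect of forcing one more edge at $r$. Let $H$ be $r$-tame with clique $W$, and let $y\ne r$ be a vertex not adjacent to $r$. Let $\mathcal S$ be the set of $r$-proper separations $(S,T)$ of $H$ of order exactly $i-1$ with $r\in S^\circ$ and $y\in T^\circ$. Thus $|S|\ge i+1$ and $|T|\ge i$. List them as $(S_1,T_1),\dots,(S_m,T_m)$ with $|T_1|\le\dots\le|T_m|$, and put
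\[
\Gamma_0=\Gamma^i_r(H+ry),\qquad \Gamma_j=\Gamma_{j-1}\cup(\sigma_{S_j}*\sigma_{T_j}).
\]

\begin{lemma}\label{split}
We have $\Gamma_m=\Gamma^i_r(H)$. For $(S,T)=(S_j,T_j)$ put $Z=S\cap T$, $H'=H_S\cup K_{Z+r}$ and $H''=H_T\cup K_Z$. Then
\begin{equation}\label{product}
\Gamma_{j-1}\cap(\sigma_S*\sigma_T)=\bigl(\Gamma^i(H')*\sigma_T\bigr)\cup\bigl(\sigma_S*\Gamma^i(H'')\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $G=H\cup\langle E\rangle$. We begin with an observation.
\begin{itemize}
\item[($*$)] If $G$ has an $r$-proper separation $(A,B)$ of order less than $i$, then either $E\in\Gamma_0$ or one of $(A,B)$, $(B,A)$ belongs to $\mathcal S$.
\end{itemize}
Indeed, if $(A,B)$ is not a separation of $G+ry$, we may assume that $r\in A^\circ$ and $y\in B^\circ$. If its order is less than $i-1$, then $(A,B+r)$ is an $r$-proper separation of $G+ry$ of order less than $i$. This proves ($*$), and $\Gamma_m=\Gamma^i_r(H)$ follows.

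Now fix $E\in\sigma_S*\sigma_T$, and put $G'=G_S\cup K_{Z+r}$ and $G''=G_T\cup K_Z$. Then $E$ belongs to the right side of \eqref{product} if and only if $G'$ or $G''$ has a separation of order less than $i$.

\step{Step 1:} \emph{If $G'$ or $G''$ has such a separation $(A,B)$, then $E\in\Gamma_{j-1}$.}

For $G'$ we may assume that the clique $Z+r$ lies in $A$. Then $(A\cup T,B)$ is an $r$-proper separation of $G+ry$ of the same order, so $E\in\Gamma_0$. For $G''$ we may assume that $Z\subseteq A$. Then $(S\cup A,B)$ is an $r$-proper separation of $G$ of the same order, with $r\notin B$ and $|B|<|T|$. By ($*$) we have $E\in\Gamma_{j-1}$.

\medskip
From now on assume that $G'$ and $G''$ are $i$-inseparable. Let $(A,B)$ be any $r$-proper separation of $G$ of order less than $i$, and put $Y=A\cap B$. We will use that a vertex of $S^\circ-r$ has the same neighbors in $G'$ as in $G$, and that a vertex of $T^\circ$ has the same neighbors in $G''$ as in $G$.

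\step{Step 2:} \emph{$Z$ does not meet both $A^\circ$ and $B^\circ$.}

Suppose that it does. For $U\in\{S,T\}$ and $U'\in\{A,B\}$ put
\[
\partial(U,U')=(Z\cap U')\cup(Y\cap U).
\]
Then $U\cap U'$ is the disjoint union of $\partial(U,U')$ and $U^\circ\cap U'^\circ$, and it contains all $G$-neighbors of $U^\circ\cap U'^\circ$. Counting elements gives
\begin{equation}\label{corners}
\begin{split}
|\partial(T,A)|+|\partial(S,B)|&=|\partial(T,B)|+|\partial(S,A)|\\
&=|Z|+|Y|\le 2i-2.
\end{split}
\end{equation}

We claim that $|\partial(T,A)|\ge i$. If $T^\circ\cap A^\circ\ne\emptyset$, this is \eqref{cut} in $G''$ with $C=T^\circ\cap A^\circ$, because $Z\cap B^\circ$ lies outside $T\cap A$. Otherwise $\partial(T,A)=T\cap A$. Choose $z\in Z\cap A^\circ$. It has a neighbor $u\in T^\circ$, since otherwise $C=\{z\}$ and $X=Z-z$ would violate \eqref{cut} in $G''$. The edge $zu$ does not contain $r$, and it does not lie in $W$ because $u$ is not adjacent to $r$. So it is a strong edge of $H$ or lies in a hyperedge. In both cases it lies in a clique of $G$ with at least $i$ vertices. This clique is contained in $T\cap A$, and the claim follows.

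By symmetry $|\partial(T,B)|\ge i$. So \eqref{corners} shows that $\partial(S,A)$ and $\partial(S,B)$ have at most $i-2$ elements each. The set $C=(S^\circ\cap A^\circ)-r$ must be empty, since otherwise $X=\partial(S,A)+r$ would violate \eqref{cut} in $G'$. Hence $|S\cap A|\le i-1$, and likewise $|S\cap B|\le i-1$.

Since $(S,T)$ is $r$-proper, we can choose $u\in S^\circ-r$. Every clique of $G$ through $u$ lies in $S\cap A$ or in $S\cap B$, and so has fewer than $i$ vertices. Thus $u$ lies in no hyperedge and in no strong edge, which gives $N_G(u)\subseteq W$. Then $N_G(u)+u$ is itself a clique, so it has fewer than $i$ vertices. This contradicts \eqref{cut} in $G'$ for $C=\{u\}$.

\step{Step 3:} \emph{$E\notin\Gamma_{j-1}$.}

By Step 2 no edge of $G''$ joins $A^\circ\cap T$ to $B^\circ\cap T$. One of these two sets is therefore empty, and we may assume that $T\subseteq B$. Then $A^\circ\subseteq S^\circ$. The set $C=A^\circ-r$ is nonempty and disjoint from $Z+r$. Its neighbors in $G'$ lie in $C\cup X$, where
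\[
X=(Y\cap S)\cup(A^\circ\cap\{r\}).
\]
If $|X|<i$, then some vertex of the $i$-set $Z+r$ lies outside $C\cup X$, contrary to \eqref{cut}. Hence $|X|\ge i$. This forces $r\in A^\circ$, $|Y|=i-1$ and $Y\subseteq S$. In particular $y\in B^\circ$, so $(A,B)$ is not a separation of $G+ry$. Moreover, either $|B|>|T|$, or else $B=T$, in which case $Y=Z$ and $A=S$. Thus $(A,B)=(S_l,T_l)$ with $l\ge j$. As $(A,B)$ was arbitrary, $E\notin\Gamma_{j-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forced}]
We use induction on $n$, for all $i$ simultaneously. If $n=i+1$, then $\sigma_V$ is a point and all its subcomplexes are $(-1)$-spherical. So let $n\ge i+2$, and put $d=n-i-2$.

We prove (b) first, by a second induction on the number of vertices not adjacent to $r$. If $r$ is adjacent to all other vertices, then $\Gamma^i_r(H)=\Gamma^i(H)$. For $i\ge2$ the graph $H-r$ is tame for the parameter $i-1$, with clique $W-r$. So Lemma \ref{universal} and (a) for $n-1$ vertices give the result.

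Otherwise choose $y$ as above. The graph $H+ry$ is $r$-tame, so $\Gamma_0$ is $d$-spherical. Consider the graphs $H'$ and $H''$ of Lemma \ref{split}. Both have fewer than $n$ vertices.

An edge of $H''$ that is not in $Z$ has an end in $T^\circ$. It is therefore strong in $H$, by a clique that lies in $T$. So $H''$ is tame, with clique $Z$.

The graph $H'$ is $r$-tame. Indeed, $W\subseteq S$, the edges in $Z$ lie in the $i$-clique $Z+r$, and every clique of $H$ that meets $S^\circ$ lies in $S$. If $r$ has degree at least $i$ in $H'$, then $\Gamma^i(H')=\Gamma^i_r(H')$. If not, then $N_{H'}(r)=Z$ and $W\subseteq Z+r$, so all edges of $H'$ are strong and $H'$ is tame. In both cases $\Gamma^i(H')$ is $(|S|-i-2)$-spherical by induction.

If $|T|>i$, then $\Gamma^i(H'')$ is $(|T|-i-2)$-spherical by induction. Since $|S|+|T|=n+i-1$, Lemma \ref{glue}(ii) shows that the complex \eqref{product} is $(d-1)$-spherical. If $|T|=i$, then $|S|=n-1$ and $\sigma_T=\{\emptyset\}$. The complex \eqref{product} is then $\Gamma^i(H')$ or $\sigma_S$, and again it is $(d-1)$-spherical. By Lemma \ref{glue}(i) the complexes $\Gamma_1,\dots,\Gamma_m$ are all $d$-spherical. This proves (b).

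For (a), we may assume that $W\ne\emptyset$. Choose $r\in W$, so that $H$ is $r$-tame. If $r$ has degree at least $i$, we are done by (b). Otherwise $N_H(r)+r$ is a clique containing $W$: if $r$ lies in an $i$-clique it is that clique, and if not it is $W$. It follows that $H-r$ is tame, with clique $N_H(r)$. Now apply (b), Lemma \ref{delete} and Lemma \ref{glue}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{forced}(a) to the graph without edges, and let $b^i_n$ be the number of spheres. Clearly $b^i_{i+1}=1$. For $n\ge i+2$ and $i\ge2$, the proof builds $\Delta^i_{n,i+1}$ by attaching simplices to $\Gamma^i(R)$, where $R$ is the full star at $r$. By Lemma \ref{glue}(i) no attachment lowers the number of spheres, and $\Gamma^i(R)\simeq\Delta^{i-1}_{n-1,i}$ by Lemma \ref{universal}. Hence $b^i_n\ge b^{i-1}_{n-1}\ge\dots\ge b^1_{n-i+1}$. The last number is $(n-i)!$, see \cite[Proposition 2.1]{BBLSW}.
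\end{proof}

\section{Shelling the lattice of block-closed graphs}\label{shell}

\begin{theorem}\label{shellable}
For all $n\ge k\ge2$ the lattice $\snk$ admits a recursive coatom ordering. In particular, it is shellable.
\end{theorem}

The ordering is modelled on the filtration of the previous section. Let $B$ be a linearly ordered set with $|B|>k$, and let $r<s$ be its two least elements. We sort the coatoms of $\Sigma_k(B)$ into three kinds.
\begin{itemize}
\item[(1)] The graphs $K_{B-u}$ with $u\ne r$. These occur only for $k\ge3$.
\item[(2)] The graphs $K_S\cup K_T$ with $S\cap T=\{r\}$, labelled so that $s\in S$.
\item[(3)] The graphs $K_S\cup K_T$ with $r\in S^\circ$. For $k\ge3$ we also put $K_{B-r}$ here, and assign to it the pair $(S,T)=(\{r,s\},B-r)$.
\end{itemize}

\begin{definition}
A \emph{standard ordering} lists the coatoms of the first kind by increasing $u$, then those of the second kind, and then those of the third. Within each of the last two kinds we sort by decreasing $\min T^\circ$, then by increasing $|T|$, and break the remaining ties arbitrarily. If $|B|=k$, the only ordering of the single coatom is standard.

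An order ideal of $\Sigma_k(B)$ is \emph{initial} if it is generated by an initial segment of a standard ordering, for some linear order on $B$.
\end{definition}

The empty ideal and $\Sigma_k(B)\setminus\{\hat1\}$ are initial. If $|B|=k$, these are the only ideals that omit $\hat1$.

Call $F\in\Sigma_k(B)$ \emph{bare} if $k\ge3$ and some vertex other than $r$ is isolated in $F$. Equivalently, $F$ lies below a coatom of the first kind. If $F$ is not bare, then in a separation of $F$ of order one, any side with an interior vertex other than $r$ has at least $k$ elements. For $J\subseteq B-r$, let $R_J$ be the star with edges $ru$, $u\in J$.

\begin{lemma}\label{star}
Let $|B|>k$ and let $J$ be a nonempty initial segment of $B-r$. Let $\mathcal A_J$ consist of all coatoms of the first two kinds, and those of the third kind with $T^\circ\cap J=\emptyset$. Then $\mathcal A_J$ is an initial segment of every standard ordering. The ideal it generates consists of all $F$ such that $F\cup R_J$ is not $2$-connected.
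\end{lemma}

\begin{proof}
The first claim is clear, and $c\cup R_J$ is not $2$-connected for any $c\in\mathcal A_J$. Conversely, suppose that $F$ is not bare and that $F\cup R_J$ has a separation $(S,T)$ of order one, with $r\in S$. If $r\in T$, then $F$ lies below a coatom of the second kind. Otherwise $T^\circ\cap J=\emptyset$, and $K_S\cup K_T$ belongs to $\mathcal A_J$ unless $k\ge3$ and $|S|=2$. In that case $J=\{s\}$ and $r$ is isolated in $F$, so $F\le K_{B-r}\in\mathcal A_J$.
\end{proof}

\begin{lemma}\label{earlier}
Let $c$ be a coatom in a standard ordering for $\Sigma_k(B)$. There are initial ideals $I_A\subseteq\Sigma_k(A)$, one for each block $A$ of $c$, with the following property. An element $F\le c$ lies below a coatom earlier than $c$ if and only if $F_A\in I_A$ for some $A$.
\end{lemma}

\begin{proof}
We may assume that $|B|>k$. For a block $A$ with $|A|=k$ there is no need to check that $I_A$ is initial, since it cannot contain $K_A$.

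\step{Case 1:} $c=K_{B-u}$ is of the first kind.

An element $F\le c$ lies below an earlier coatom if and only if it has an isolated vertex $u'$ with $r<u'<u$. This defines an initial ideal for the induced order on $B-u$.

\step{Case 2:} $c=K_S\cup K_T$ is of the second kind.

Put $y=\min T^\circ$. If $F\le c$ is not bare, the coatoms $K_{S'}\cup K_{T'}$ of the second kind above $F$ are obtained by letting $T'^\circ$ be any nonempty union of components of $F-r$ that avoids $s$. One of these precedes $c$ if and only if $F_T-r$ is disconnected or $F_S-r$ has a component whose minimum exceeds $y$. Also, $F$ is bare if and only if $F_S$ or $F_T$ is bare. So we may take
\begin{align*}
I_T&=\{F_T: F_T\text{ is bare or }F_T-r\text{ is disconnected}\},\\
I_S&=\{F_S: F_S\text{ is bare or }F_S-r\text{ has a component with minimum}>y\}.
\end{align*}
Give $S$ and $T$ the induced orders. Then $I_T$ is generated by all coatoms of the first two kinds. The ideal $I_S$ is generated by all coatoms of the first kind and those of the second kind with $\min T'^\circ>y$. Both ideals are initial.

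\step{Case 3:} $c$ is of the third kind, with pair $(S,T)$ and $S\cap T=\{v\}$.

Put $y=\min T^\circ$ and $J=\{u\in B-r:u<y\}$, so that $J\subseteq S$. Every member of $\mathcal A_{J+y}$ precedes $c$. Every other earlier coatom is of the third kind, with a pair $(S',T')$ such that $\min T'^\circ=y$ and $|T'|\le|T|$.

We first show that every $F\le c$ with $F_T\ne K_T$ lies below an earlier coatom. We may assume that $F$ is not bare. If $|T|=2$, then $y$ is isolated in $F$, and Lemma \ref{star} applies to $J+y$. Otherwise $F_T$ has a separation $(T_1,T_2)$ of order one with $v\in T_1$. Then $(S\cup T_1,T_2)$ is the pair of a coatom of the third kind above $F$. It precedes $c$ because $T_2^\circ\subseteq T^\circ$ and $|T_2|<|T|$.

So we take $I_T=\Sigma_k(T)\setminus\{\hat1\}$. If $k\ge3$ and $c=K_{B-r}$, we are done. Otherwise let $I_S$ consist of all $F_S$ such that $F=F_S\cup K_T$ lies below an earlier coatom. It remains to show that $I_S$ is initial when $|S|>k$. We claim that
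\[
I_S=\{F_S: F_S\cup R_{J+v}\text{ is not $2$-connected}\}.
\]
This ideal is initial by Lemma \ref{star}, applied to an order on $S$ that begins with $r$ and continues with $J+v$.

Suppose that $F_S\cup R_{J+v}$ has a separation $(S_1,S_2)$ of order one. We may assume that $r,v\in S_1$. Then $(S_1\cup T,S_2)$ is a separation of $F\cup R_{J+y}$, so $F_S\in I_S$ by Lemma \ref{star}.

Suppose instead that $F_S\cup R_{J+v}$ is $2$-connected. Replacing the edge $rv$ by the path $r,y,v$ gives a $2$-connected subgraph of $F\cup R_{J+y}$ on $S+y$. It shares two vertices with the clique $T$, so $F\cup R_{J+y}$ is $2$-connected. Thus $F$ lies below no member of $\mathcal A_{J+y}$. Finally, let $(S',T')$ be the pair of a coatom of the third kind above $F$, with $\min T'^\circ=y$ and $|T'|\le|T|$. The clique $T$ contains $y$, so $T\subseteq T'$ and hence $T'=T$. If $v\in T'^\circ$, then $v$ is isolated in $F_S$ and has degree one in $F_S\cup R_{J+v}$, which is impossible. So $S'\cap T'=\{v\}$, and this coatom is $c$. Hence $F_S\notin I_S$.
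\end{proof}

\begin{proof}[Proof of Theorem \ref{shellable}]
For $\hat0\ne G\in\snk$, Proposition \ref{known}(ii) identifies the coatoms of $[\hat0,G]$ with the coatoms of the lattices $\Sigma_k(B)$, where $B$ runs over the blocks of $G$. We show by induction on $G$ that any shuffle of standard orderings, one for each block, is a recursive coatom ordering.

Let $c$ be a coatom that belongs to the block $B$. An element $F\le c$ can lie below an earlier coatom in two ways. If that coatom belongs to $B$, the condition on $F$ is given by Lemma \ref{earlier}. If it belongs to another block $A$, the condition is that $F_A$ lies in the ideal generated by the coatoms of $\Sigma_k(A)$ that precede $c$. This ideal is initial.

So there is an initial ideal $I_A$ for every block $A$ of $c$, such that $F$ lies below an earlier coatom exactly when $F_A\in I_A$ for some $A$. Choose standard orderings for the blocks of $c$ that begin with the generators of the $I_A$, and shuffle them so that all these generators come first. By induction this is a recursive coatom ordering of $[\hat0,c]$, as required. Shellability follows from Proposition \ref{bw}(i).
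\end{proof}

\section{The homology of $\Delta^2_{n,k}$ and the action of $S_n$}\label{homology}

Let $k\ge3$ and put $d_t=n-4-t(k-3)$. Define numbers $\beta_{n,k}(t)$ by
\begin{equation}\label{beta}
\sum_t\beta_{n,k}(t)q^t=(n-2)!\,[x^{n-1}]
\left(1+\frac{q\,e^x\,x^{k-1}/(k-1)!}{1-q\sum_{m\ge k-1}\binom{m-1}{k-2}x^m/m!}\right)^{n-1}.
\end{equation}

\begin{theorem}\label{betti}
For $n\ge k\ge3$, the complex $\Delta^2_{n,k}$ is homotopy equivalent to a wedge of spheres, with $\beta_{n,k}(t)$ spheres of dimension $d_t$ for each $t$. The number $\beta_{n,k}(t)$ is positive exactly when $1\le t\le (n-1)/(k-1)$.
\end{theorem}

For $k=3$ all the $d_t$ equal $n-4$, and the number of spheres is $\sum_t\beta_{n,3}(t)$. For $n=4,\dots,7$ this gives $3$, $21$, $180$, $2010$, in agreement with the computations in \cite{BBLSW}. The first values for $k=4$ are as follows.
\[
\begin{array}{|c||c|c|c|c|c|c|c|}
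\hline
t\backslash n&4&5&6&7&8&9&10\\ \hline\hline
1&1&4&10&20&35&56&84\\ \hline
2&0&0&0&70&1085&9576&63084\\ \hline
3&0&0&0&0&0&0&30800\\ \hline
\end{array}
\]
\centerline{{\sf Table 1:} The ranks of $\HH_{n-4-t}(\Delta^2_{n,4})$}

\medskip
To describe the action of $S_n$ we use the Frobenius characteristic $\operatorname{ch}$ and the notation for symmetric functions in Section \ref{tools}. For $k\ge4$ put
\begin{gather*}
\Omega=\sum_{n\ge k}\sum_t(-1)^{d_t}q^t\operatorname{ch}\HH_{d_t}(\Delta^2_{n,k};\mathbb Q),\\
P=\sum_{m<k}h_m+(1-q)\sum_{m\ge k}h_m,\qquad Y=p_1P'/P.
\end{gather*}
For $k=3$ put $\Omega=\sum_{n\ge3}(-1)^n\operatorname{ch}\HH_{n-4}(\Delta^2_{n,3};\mathbb Q)$, and set $q=1$ in $P$.

\begin{theorem}\label{character}
For $k\ge3$ we have
\[
\Omega[Y]=\Log P-Y+Y\Log(P'/P).
\]
\end{theorem}

Since $Y$ is $p_1$ plus terms of higher degree, it has a plethystic inverse. So this identity determines the character of every homology group.

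The proofs use a weight on chains that tells the different dimensions apart.

\begin{definition}
The \emph{weight} $w(C)$ of a chain $C$ in $\snk$ is the number of inclusion-minimal sets among all blocks of all members of $C$. The weight of a face $C$ of $\Delta(\osnk)$ is the weight of the chain $C\cup\{\hat1\}$.
\end{definition}

\begin{lemma}\label{weight}
A facet of $\Delta(\osnk)$ of weight $t$ has dimension $d_t$. The weight of any face is the least weight of a facet that contains it.
\end{lemma}

\begin{proof}
Two blocks that occur in a chain are nested or share at most one vertex. So distinct minimal blocks of a chain contain distinct minimal blocks of any finer chain, and refinement cannot lower the weight.

The minimal blocks of $\hat0=G_0<\dots<G_l=\hat1$ are those blocks of some $G_a$ that contain no block of $G_{a-1}$. The weight of a maximal chain is therefore its number of steps of type (I), and the first claim follows from Proposition \ref{known}(iv).

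It remains to refine a step $G_{a-1}<G_a$ without raising the weight. We work in one block $B$ of $G_a$ at a time. If $B$ contains no block of $G_{a-1}$, we begin with one step of type (I). Once there is a block $A\subsetneq B$, either it meets another block inside $B$ and we use a step of type (II), or it is a component of the graph induced on $B$ and we use a step of type (III). In this way we reach $K_B$ with no further steps of type (I).
\end{proof}

For $g\in S_n$ and $G\in\snk$ fixed by $g$, put
\[
m(G,g)=\sum_C(-1)^lq^{w(C)},
\]
where the sum is over all chains $C:\hat0=G_0<\dots<G_l=G$ of elements fixed by $g$. In particular $m(\hat0,g)=1$. For $n\ge k$ we write $m_n(g)=m(\hat1,g)$, and for $n<k$ we put $m_n=0$.

\begin{lemma}\label{trace}
Let $n\ge k$. If $k\ge4$, then
\[
m_n(g)=\sum_t(-1)^{d_t}q^t\operatorname{tr}\bigl(g,\HH_{d_t}(\Delta^2_{n,k})\bigr).
\]
If $k=3$, the value of $m_n(g)$ at $q=1$ is $(-1)^n\operatorname{tr}\bigl(g,\HH_{n-4}(\Delta^2_{n,3})\bigr)$.
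\end{lemma}

\begin{proof}
By Proposition \ref{known}(i) we may work with $\Delta(\osnk)$. This complex is shellable, so its homology lies in the dimensions $d_t$. A face that is mapped to itself by $g$ is fixed pointwise. For $k=3$ the claim is now the Hopf trace formula.

For $k\ge4$ the numbers $d_t$ strictly decrease. By Lemma \ref{weight}, the faces of weight at most $t$ form the subcomplex generated by the facets of dimension at least $d_t$. By Proposition \ref{bw}(ii), its homology agrees with that of $\Delta(\osnk)$ in dimensions at least $d_t$ and vanishes in lower dimensions. Apply the Hopf trace formula to the subcomplexes for $t$ and $t-1$, and subtract.
\end{proof}

\begin{lemma}\label{mult}
Let $g\in S_n$.
\begin{itemize}
\item[(i)] The sum of $m(G,g)$ over all $G$ fixed by $g$ is $1$ if $n<k$, and $1-q$ if $n\ge k$.
\item[(ii)] Let $B$ run over representatives of the $g$-orbits on the blocks of $G$, and let $\ell$ be the length of the orbit of $B$. Then
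\[
m(G,g)=\prod_B m_{|B|}(g^\ell|_B)\big|_{q\mapsto q^\ell}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $n<k$ the only element is $\hat0$. For $n\ge k$, appending $\hat1$ to a chain that ends in $\osnk$ preserves the weight and reverses the sign. After these terms cancel, only the chains $\hat0$ and $\hat0<\hat1$ remain.

(ii) The $g$-fixed part of $[\hat0,G]$ is the product of the $g^\ell$-fixed parts of the lattices $\Sigma_k(B)$. A chain $C$ projects to a chain $C_B$ in each factor, and $w(C)=\sum_B\ell\, w(C_B)$. Suppose that the projections are given, with lengths $l_B$. At each step of $C$ a nonempty set of them advances by one. So the signed number of possible chains $C$ is the coefficient of $\prod_B z_B^{l_B}$ in
\[
\sum_{l\ge0}(-1)^l\Bigl(\prod_B(1+z_B)-1\Bigr)^l=\prod_B\frac1{1+z_B},
\]
which is $\prod_B(-1)^{l_B}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{betti} and \ref{character}]
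By Lemma \ref{mult}, Proposition \ref{blocks} applies to the functions $m_n$, and its series $P$ is the one above, with $q$ kept as a variable for now. Put $\Omega=\sum_n\operatorname{ch}m_n$. Since $(\Log P)'=P'/P$, we obtain
\[
\Omega'[Y]=\Log(P'/P),\qquad \Omega[Y]=\Log P-Y+Y\,\Omega'[Y].
\]
Together with Lemma \ref{trace} this proves Theorem \ref{character}.

Now set $p_1=x$ and $p_\ell=0$ for $\ell\ge2$. Then $\Omega$ becomes $M(x)=\sum_n m_n(\mathrm{id})x^n/n!$, and $P$ becomes $e^x-q\sum_{m\ge k}x^m/m!$. With $\phi=P/P'$, the first identity reads $M'(x/\phi(x))=-\ln\phi(x)$. Lagrange inversion gives
\[
[x^N]M'=-\frac1N[x^{N-1}]\,\phi'\phi^{N-1}=-\frac1N[x^N]\,\phi^N .
\]
Hence $m_n(\mathrm{id})=-(n-2)!\,[x^{n-1}]\phi^{n-1}$. We have $P-P'=qx^{k-1}/(k-1)!$ and
\[
e^{-x}P'=1-q\sum_{m\ge k-1}(-1)^{m-k+1}\binom{m-1}{k-2}\frac{x^m}{m!}.
\]
So the substitution $x\mapsto-x$, $q\mapsto(-1)^{k-1}q$ turns $\phi$ into the expression in parentheses in \eqref{beta}. It follows that
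\[
m_n(\mathrm{id})=\sum_t(-1)^{d_t}\beta_{n,k}(t)q^t .
\]
By Theorem \ref{shellable} and Propositions \ref{known}(i) and \ref{bw}(ii), the complex $\Delta^2_{n,k}$ is a wedge of spheres of dimensions $d_t$. Lemma \ref{trace} now gives their numbers.

Finally, for $t\ge1$ the coefficient of $q^tx^N$ in the fraction in \eqref{beta} is positive if $N\ge t(k-1)$ and zero otherwise. This gives the last claim of Theorem \ref{betti}.
\end{proof}

\section{Final Remarks}\label{final}

\subsection{Larger hyperedges}
By \cite{BWe} and Theorems \ref{main} and \ref{betti}, the following question has a positive answer when $i\le2$ or $k=i+1$. We have not been able to decide the other cases.

\begin{question}
Is $\Delta^i_{n,k}$ homotopy equivalent to a wedge of spheres whenever $k>i$?
\end{question}

Lemma \ref{split} holds for all $k>i$, with the same proof. But for $k>i+1$ the pieces have homology in several dimensions, so the attaching maps no longer vanish for dimension reasons. For $i=2$ the shelling overcomes this. It relies on the product structure in Proposition \ref{known}(ii), which has no direct analogue for larger $i$.

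\subsection{The number of spheres}
The proof of Proposition \ref{forced} gives a recursion without signs for the number $b^i_n$ of spheres in $\Delta^i_{n,i+1}$. It yields, for example, $b^3_5=4$, $b^3_6=55$ and $b^3_7=790$. However, the recursion runs over forced graphs and does not lead directly to a formula.

\begin{question}
What are $b^i_n$ and the $S_n$-character of $\HH_{n-i-2}(\Delta^i_{n,i+1})$ for $i\ge3$?
\end{question}

\subsection{Smaller hyperedges}
We have no new results on homotopy types for $k\le i$. In particular, the homology of the complex of not $4$-connected graphs remains unknown in general.

\section{Notation and Tools}\label{tools}

The \emph{void} complex has no faces. It differs from $\{\emptyset\}$, which we regard as the sphere of dimension $-1$. A join with the void complex is void, and a wedge of zero spheres is a point. For a bounded poset $L$ we write $\overline L=L\setminus\{\hat0,\hat1\}$, and $\Delta(\overline L)$ is the complex of chains in $\overline L$. We call $L$ shellable if $\Delta(\overline L)$ is shellable in the nonpure sense of \cite{BWa}.

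\begin{proposition}[Nerve Theorem {\cite[Theorem 10.6]{Bj}}]\label{nerve}
A union of finitely many simplices of a complex is homotopy equivalent to the complex of those subfamilies that have a common vertex.
\end{proposition}

\begin{lemma}\label{glue}
Let $\sigma$ and $\sigma'$ be simplices, each with at least one vertex.
\begin{itemize}
\item[(i)] Let $d\ge0$. If $\Gamma$ is $d$-spherical and $\Gamma\cap\sigma$ is $(d-1)$-spherical, then $\Gamma\cup\sigma$ is $d$-spherical. Its number of spheres is the sum of the numbers for $\Gamma$ and $\Gamma\cap\sigma$.
\item[(ii)] If $\Gamma\subseteq\sigma$ is $d$-spherical and $\Gamma'\subseteq\sigma'$ is $d'$-spherical, then the subcomplex $(\Gamma*\sigma')\cup(\sigma*\Gamma')$ of $\sigma*\sigma'$ is $(d+d'+2)$-spherical.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\Gamma$ is void, the union is $\sigma$. Otherwise $\Gamma$ is $(d-1)$-connected, so the inclusion of $\Gamma\cap\sigma$ in $\Gamma$ is null-homotopic. Hence $\Gamma\cup\sigma$ is homotopy equivalent to the wedge of $\Gamma$ with the suspension of $\Gamma\cap\sigma$.

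(ii) If $\Gamma$ or $\Gamma'$ is void, the complex is void or a cone. Otherwise it is a union of two cones that meet in $\Gamma*\Gamma'$, so it is homotopy equivalent to the suspension of $\Gamma*\Gamma'$.
\end{proof}

An ordering $c_1,\dots,c_m$ of the coatoms of a bounded poset is a \emph{recursive coatom ordering} if the poset has length one, or if for every $j$ the ideal
\[
\{F\le c_j: F\le c_l\text{ for some }l<j\}
\]
is generated by a possibly empty initial segment of some recursive coatom ordering of $[\hat0,c_j]$. This is the dual of the definition in \cite[Section 5]{BWa}, with its two conditions combined.

\begin{proposition}[Bj\"orner--Wachs {\cite[Sections 2, 4 and 5]{BWa}}]\label{bw}
\leavevmode
\begin{itemize}
\item[(i)] A bounded poset with a recursive coatom ordering is shellable.
\item[(ii)] A shellable complex is homotopy equivalent to a wedge of spheres whose dimensions occur among the dimensions of its facets. For every $d$, the subcomplex generated by the facets of dimension at least $d$ is again shellable. Hence this subcomplex has no reduced homology below dimension $d$, and it has the same homology as the whole complex from dimension $d$ on.
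\end{itemize}
\end{proposition}

We use formal series of symmetric functions with coefficients in $\mathbb Q[q]$. As usual, $h_m$ and $p_m$ are the complete and power sum functions, and $f[f_1]$ denotes plethysm, with $p_\ell[q]=q^\ell$. We write $f'=\partial f/\partial p_1$ and $\Exp f=\exp\sum_{\ell\geq1} p_\ell[f]/\ell$, and $\Log$ is the inverse of $\Exp$. For a class function $\chi$ on $S_n$ we put $\operatorname{ch}\chi=\frac1{n!}\sum_g\chi(g)p_g$, where $p_g$ is the power sum indexed by the cycle type of $g$.

\begin{proposition}[Block decomposition {\cite{Ro}, \cite[Section 4.2]{BLL}}]\label{blocks}
For each $n\ge2$ let $m_n$ be a class function on $S_n$ with values in $\mathbb Q[q]$. For a graph $G$ whose blocks are cliques and an automorphism $g$ of $G$, define $m(G,g)$ by the product formula in Lemma \ref{mult}{\rm(ii)}. Put
\[
\Omega=\sum_n\operatorname{ch}m_n,\qquad P=\sum_{n\ge0}\frac1{n!}\sum_{g\in S_n}\sum_{G}m(G,g)\,p_g,
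\]
where $G$ runs over all such graphs on $[n]$ that are fixed by $g$. Then $C=\Log P$ and $Y=p_1C'$ satisfy
\[
C'=\Exp(\Omega'[Y]),\qquad C=Y+\Omega[Y]-Y\,\Omega'[Y].
\]
\end{proposition}

These are the cycle index forms of the equation for rooted connected graphs and of the dissymmetry theorem. They are usually stated for a weighted species of blocks, which covers every $\Omega$ that is a combination of the functions $q^th_\lambda$ with nonnegative integer coefficients. In each degree the identities are polynomial in these coefficients, so they hold for all $\Omega$.

\begin{thebibliography}{99}
\bibitem{BBLSW} E. Babson, A. Bj\"orner, S. Linusson, J. Shareshian and V. Welker, \emph{Complexes of not $i$-connected graphs}, Topology 38 (1999), 271--299; arXiv:math/9705219.
\bibitem{BLL} F. Bergeron, G. Labelle and P. Leroux, \emph{Combinatorial Species and Tree-like Structures}, Cambridge University Press, 1998.
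\bibitem{Bj} A. Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Elsevier, 1995, 1819--1872.
\bibitem{BWa} A. Bj\"orner and M. Wachs, \emph{Shellable nonpure complexes and posets I}, Trans. Amer. Math. Soc. 348 (1996), 1299--1327.
\bibitem{BWe} A. Bj\"orner and V. Welker, \emph{The homology of ``$k$-equal'' manifolds and related partition lattices}, Adv. Math. 110 (1995), 277--313.
\bibitem{BMMM} N. Brady, J. McCammond, J. Meier and A. Miller, \emph{The pure symmetric automorphisms of a free group form a duality group}, J. Algebra 246 (2001).
\bibitem{Jo03} J. Jonsson, \emph{On the topology of simplicial complexes related to $3$-connected and Hamiltonian graphs}, J. Combin. Theory Ser. A 104 (2003), 169--199.
\bibitem{Jo08} J. Jonsson, \emph{Simplicial Complexes of Graphs}, Lecture Notes in Math. 1928, Springer, 2008.
\bibitem{Og} B. Oger, \emph{Action of the symmetric groups on the homology of the hypertree posets}, arXiv:1202.3871.
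\bibitem{Ro} R. W. Robinson, \emph{Enumeration of non-separable graphs}, J. Combin. Theory 9 (1970), 327--356.
\bibitem{Sh99} J. Shareshian, \emph{Links in the complex of separable graphs}, J. Combin. Theory Ser. A 88 (1999), 54--65.
\bibitem{Sh01} J. Shareshian, \emph{Discrete Morse theory for complexes of $2$-connected graphs}, Topology 40 (2001), 681--701.
\bibitem{SW} S. Sundaram and M. Wachs, \emph{The homology representations of the $k$-equal partition lattice}, Trans. Amer. Math. Soc. 349 (1997), 935--954.
\bibitem{Tu} V. Turchin, \emph{Homologies of complexes of doubly connected graphs}, Russian Math. Surveys 52 (1997), 426--427.
\bibitem{Va} V. A. Vassiliev, \emph{Topology of two-connected graphs and homology of spaces of knots}, arXiv:math/9707212.
\end{thebibliography}

\end{document}
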